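# A short route to symmetry and asymmetry in two-phase overdetermined problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavallina and Poggesi determined which families of overdetermined level sets force a two-phase torsion problem to be radial. We give a shorter proof of all four parts of their classification, in every dimension and for every contrast between the phases. The symmetry results follow from the maximum principle, two flux formulas and an elementary volume bound. One family of counterexamples is explicit. The other, including the analyticity of its free boundaries, comes from one application of the implicit function theorem. Moving planes, shape derivatives, the Crandall–Rabinowitz theorem and free boundary regularity theory are not used.

## 1. Introduction and main results

Suppose that $\Delta u=N$ near the closure of a bounded domain $\omega\subset\mathbb R^N$, $N\ge2$. Call $\partial\omega$ an *overdetermined level set* if $u$ and $|\nabla u|$ are constant on it. By the theorem of Serrin [Se] (see also Weinberger [We]), one such level set makes $u$ radial. With two phases, the outcome depends on how many such level sets there are and on where they lie.

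Let $D\subset\subset\Omega$ be bounded domains with $\Omega\setminus\overline D$ connected. Fix a positive number $\sigma_c\neq1$ and set
$$
\sigma:=\sigma_c\chi_D+\chi_{\mathbb R^N\setminus D},\qquad \kappa:=\frac1{\sigma_c}-1\ne0 .
$$
Let $u\in H^1_0(\Omega)$ be the weak solution of
$$
\operatorname{div}(\sigma\nabla u)=N\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega. \tag{1.1}
$$
It is analytic off $\partial D$, continuous in $\Omega$, and tends to zero at boundary points that are regular for the Dirichlet Laplacian [GT, Chapter 8]. We call $\partial\Omega$ *regular* if all its points are. Following [CP1], the pair $(D,\Omega)$ has an *overdetermination of type $(a,b)$* if there are domains
$$
\omega_1\subset\subset\dots\subset\subset\omega_a\subset\subset D\subset\subset\omega_{a+1}\subset\subset\dots\subset\subset\omega_{a+b}\subset\subset\Omega
$$
whose boundaries are overdetermined level sets of $u$.

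The main result of Cavallina and Poggesi [CP1] is the classification made up of the next four theorems, which we number as they do.

**Theorem I.** *Let $b\ge2$. Suppose that $\partial\Omega$ is regular and that $D$ is the interior of $\overline D$, as is the case when $D$ is of class $C^2$. Then $(D,\Omega)$ has an overdetermination of type $(0,b)$ exactly when $D$ and $\Omega$ are concentric balls.*

The proof in [CP1] quotes two symmetry theorems: Sirakov's theorem for rings [Si], which refines Reichel's [Re] and uses moving planes, and Sakaguchi's two-phase theorem [Sa]. We use neither. We run Weinberger's argument between the two level sets, and exclude the one case it leaves open by the Heintze–Karcher inequality, whose short proof is included. The argument ends with a test function taken from [CP2]. The closest approach to rings that we know is Borghini's planar one [Bo], which builds on [ABM]. See also [ABBM, DPV] for higher dimensions.

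**Theorem II.** *Let $a\ge1$. Suppose that $\partial\Omega$ is regular and that $D$ is a ball. Then $(D,\Omega)$ has an overdetermination of type $(a,1)$ exactly when $\Omega$ is a ball concentric with $D$.*

In [CP1] this comes from an integral identity for the Hessian, which involves the curvature of $\partial D$ and the jumps of second derivatives. The first of the two proofs given there differentiates that identity with respect to a translation parameter. The resulting relation is a first-order conservation law, and we use it directly.

**Theorem III.** *For each $a\ge1$, an overdetermination of type $(a,1)$ occurs for pairs $(D,\Omega)$ that have analytic boundaries and are not concentric balls.*

Like [CP1], and [KS] before it, we bifurcate from an annulus. Here both free boundaries are read off from the values of a single harmonic function, which vanishes in the radial configuration. Thus the linearization needs no shape calculus, and it is scalar in each spherical mode. Encoding the domain in the unknown function is a device of [FMW, EFRS]. A Lyapunov–Schmidt reduction then leaves one real equation, which the intermediate value theorem solves. Analyticity follows from rotation invariance, by a version of Angenent's parameter trick [An, EP].

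**Theorem IV.** *For each $a\ge1$ and each ball $D$, there is a domain $\Omega\supset\supset D$ with analytic boundary, not a ball concentric with $D$, such that $(D,\Omega)$ has an overdetermination of type $(a,0)$.*

The construction in [CP1] uses continuous dependence in the Cauchy–Kovalevskaya theorem. We write the solution down, using the classical dipole field of a ball.

Section 2 contains the flux formulas. Sections 3, 4, 5 and 6 prove Theorems I, II, III and IV, respectively. No result of [CP1] or [CP2] is assumed.

## 2. Preliminaries

If $D$ and $\Omega$ are concentric balls, then $u$ is radial by uniqueness, and overdeterminations of every type hold. So only the converse implications in Theorems I and II need proof.

We shall also use that *a bounded domain on whose boundary $|x|\equiv r$ is the ball $B_r$*. Indeed, the connected sets $\{|x|<r\}$ and $\{|x|>r\}$ miss its boundary, so each is contained in the domain or disjoint from it.

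In $\Omega\setminus\partial D$ put $v:=\sigma u$, so that $\Delta v=N$, and define
$$
P:=\tfrac12|\nabla v|^2-v,\qquad
T:=\nabla v\otimes\nabla v-\big(\tfrac12|\nabla v|^2+Nv\big)I,\qquad
Z:=Tx+(N-1)v\nabla v .
$$
These are Weinberger's function, the stress tensor and a Pohozaev field. Differentiation gives
$$
\Delta P=|\nabla^2v-I|^2,\qquad \operatorname{div}T=0,\qquad
\operatorname{div}Z=\operatorname{tr}T+(N-1)\big(|\nabla v|^2+Nv\big)=NP. \tag{2.1}
$$
Below, $\nu$ is the outer unit normal.

**Lemma 2.1.** *Let $\partial\omega$ be an overdetermined level set, with $\omega\subset\subset D$ or $D\subset\subset\omega\subset\subset\Omega$. Let $c$ and $p$ be the constant values of $|\nabla v|$ and $P$ on it. Then $c>0$, the domain $\omega$ is smooth, $\nabla v=c\nu$ on $\partial\omega$, and $c|\partial\omega|=N|\omega|$. Moreover,*
$$
\int_{\partial\omega}T\nu=0,\qquad \int_{\partial\omega}\langle Z,\nu\rangle=Np\,|\omega|. \tag{2.2}
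$$

*Proof.* Let $\ell$ be the value of $v$ on $\partial\omega$. The weak maximum principle gives $u\le u|_{\partial\omega}$ in $\omega$. Since $\Delta v>0$, it follows that $v<\ell$ at points of $\omega$ near $\partial\omega$. Hopf's lemma, in a small ball of $\omega$ touching $\partial\omega$, gives $c>0$.

Near a point of $\partial\omega$, the set $\{v<\ell\}$ is therefore one side of a smooth hypersurface. This side is connected, contains the nearby points of $\omega$, and misses $\partial\omega$, so it coincides locally with $\omega$. Hence $\omega$ is smooth and $\nabla v=c\nu$. Integrating (1.1) over $\omega$ gives $c|\partial\omega|=N|\omega|$.

Finally, $T\nu=(c^2/2-N\ell)\nu$ on $\partial\omega$. This has integral zero, and
$$
\int_{\partial\omega}\langle Z,\nu\rangle=\Big(\frac{c^2}2-N\ell\Big)N|\omega|+(N-1)\ell N|\omega|=Np\,|\omega|. \qquad\square
$$

The next lemma is the Heintze–Karcher inequality [HK], with the proof of Montiel and Ros [MR]. The mean curvature $H$ is the average of the principal curvatures $k_j$, and equals $1$ on the unit sphere.

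**Lemma 2.2.** *If $\omega$ is a smooth bounded domain with $H>0$, then $N|\omega|\le\int_{\partial\omega}1/H$.*

*Proof.* Write $x\in\omega$ as $y-t\nu(y)$, with $y$ a nearest boundary point. Since $B_t(x)\subset\omega$, we have $tk_j(y)\le1$ for all $j$, and so $t\le1/H(y)$. At such $(y,t)$ the Jacobian of $(y,t)\mapsto y-t\nu(y)$ is $\prod_j(1-tk_j)\le(1-tH)^{N-1}$. Therefore
$$
|\omega|\le\int_{\partial\omega}\int_0^{1/H}(1-tH)^{N-1}\,dt\,dS=\frac1N\int_{\partial\omega}\frac1H. \qquad\square
$$

## 3. Symmetry under overdetermination of type $(0,2)$

*Proof of Theorem I.* Let $\partial\omega_1$ and $\partial\omega_2$ be overdetermined level sets with $D\subset\subset\omega_1\subset\subset\omega_2$, and let $c_i,p_i$ be their constants from Lemma 2.1.

*Step 1: $\nabla^2u=I$ in $\Omega\setminus\overline D$.* Suppose not. By (2.1) and analyticity, the subharmonic function $P$ is not constant on any nonempty open subset of the connected set $\Omega\setminus\overline D$. By the strong maximum principle,
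$$
P<\max\{p_1,p_2\}\quad\text{in }A:=\omega_2\setminus\overline{\omega_1}.
$$
By (2.1) and (2.2) we have $\int_AP=p_2|\omega_2|-p_1|\omega_1|$, that is,
$$
\int_A(P-p_2)=(p_2-p_1)|\omega_1| .
$$
If $p_2\ge p_1$, the left side would be negative and the right side nonnegative. So $p_1>p_2$, and Hopf's lemma gives $P_\nu<0$ at every point of $\partial\omega_1$, where $\nu$ points into $A$.

On this level set $N=\Delta u=u_{\nu\nu}+(N-1)Hc_1$, so
$$
0>P_\nu=c_1(u_{\nu\nu}-1)=(N-1)c_1(1-c_1H).
$$
Thus $H>1/c_1$, and Lemmas 2.2 and 2.1 give the contradiction
$$
N|\omega_1|\le\int_{\partial\omega_1}\frac1H<c_1|\partial\omega_1|=N|\omega_1| .
$$

*Step 2: the domains.* After a translation, $u$ equals $q:=|x|^2/2+\text{const}$ in $\Omega\setminus\overline D$. Since $\partial\Omega$ is regular, $q=0$ there. Hence $\Omega$ is a ball centered at the origin, and $q\in H_0^1(\Omega)$.

Since $D$ is the interior of $\overline D$, continuity gives $u=q$ on all of $\Omega\setminus D$, and so $\nabla u=\nabla q$ almost everywhere on that set. Subtract the weak form of $\Delta q=N$ from that of (1.1), and test with $\sigma_cu-q$. We obtain
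$$
\int_D|\nabla(\sigma_cu-q)|^2=0 .
$$
Thus $\sigma_cu-q$ is constant on $\overline D$. On $\partial D$ it equals $(\sigma_c-1)q$, so $|x|$ is constant there. Hence $D$ is also a ball centered at the origin. $\square$

**Remark 3.1.** In [CP2] the interface is only assumed to have measure zero. In that case, replacing $D$ by the interior of $\overline D$ does not change (1.1), and Theorem I shows that $\overline D$ and $\overline\Omega$ are concentric closed balls. So the extension to rough interfaces noted in [CP1] is covered too.

## 4. Symmetry under overdetermination of type $(1,1)$ when $D$ is a ball

By translation and scaling, let $D=B_1$. For $z\in\mathbb R^N$ define
$$
U_z(x):=\begin{cases}
\dfrac{|x-z|^2}{2\sigma_c}, & |x|\le1,\\[2ex]
\dfrac{|x-z|^2}{2}+\kappa\left(\dfrac{1+|z|^2}{2}-\dfrac{N-1+|x|^{-N}}{N}\langle z,x\rangle\right), & |x|\ge1 .
\end{cases} \tag{4.1}
$$
The expression in large parentheses is harmonic. On the unit sphere it equals $|x-z|^2/2$ and has zero radial derivative. Hence $U_z$ and $\sigma\partial_rU_z$ are continuous across the sphere, and $\operatorname{div}(\sigma\nabla U_z)=N$ weakly in $\mathbb R^N$.

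*Proof of Theorem II.* Let $\omega_1\subset\subset D\subset\subset\omega_2$ be bounded by overdetermined level sets.

We first repeat Weinberger's argument in $\omega_1$. There $P\le p_1$ by the maximum principle, while $\int_{\omega_1}P=p_1|\omega_1|$ by (2.1) and (2.2). So $P$ is constant and $\nabla^2v=I$ in $\omega_1$, hence in $D$ by analyticity. Thus $u-U_z$ is constant in $D$ for some $z$.

It follows that $\nabla(u-U_z)=\sigma\nabla(u-U_z)$ is divergence free in $\Omega$. So $u-U_z$ is harmonic in $\Omega$, and therefore constant. It remains to show that $z=0$. Then $u=|x|^2/2+\text{const}$ outside $D$, and $|x|$ is constant on $\partial\Omega$.

On $\partial B_1$ write $s:=\langle z,x\rangle$ and $z_\tau:=z-sx$. The values from outside are
$$
u=\text{const}-\frac s{\sigma_c},\qquad \nabla u=(1-s)x-\frac{z_\tau}{\sigma_c},
$$
and hence
$$
T\nu=-(1-s)\frac{z_\tau}{\sigma_c}+\left(\frac{(1-s)^2}2-\frac{|z_\tau|^2}{2\sigma_c^2}-Nu\right)x .
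$$
The part of $T\nu$ that is even in $x$ is $-z_\tau/\sigma_c+(N/\sigma_c-1)sx$. Since $\int_{\partial B_1}sx=|B_1|z$ and $\int_{\partial B_1}z_\tau=(N-1)|B_1|z$, we find
$$
\int_{\partial B_1}T\nu=\kappa|B_1|\,z .
$$
As $\operatorname{div}T=0$ in $\omega_2\setminus\overline{B_1}$, the left side equals $\int_{\partial\omega_2}T\nu$, which vanishes by (2.2). Thus $z=0$. $\square$

## 5. Counterexamples of type $(1,1)$

### 5.1. An equation with one unknown function

We look for domains $D\subset\subset\omega$, a number $R\in(0,1)$ and a harmonic function $h$ in $\omega\setminus\overline D$ such that
$$
h=\frac\kappa2\big(|x|^2-R^2\big)\ \text{ on }\partial D,\qquad h=\frac{1-|x|^2}2\ \text{ on }\partial\omega, \tag{5.1}
$$
$$
h_\nu=0\ \text{ on }\partial D,\qquad |x+\nabla h|=1\ \text{ on }\partial\omega. \tag{5.2}
$$
Given these, set
$$
u:=\frac{|x|^2-1}2+\begin{cases}\frac\kappa2(|x|^2-R^2)&\text{in }D,\\ h&\text{in }\overline\omega\setminus D.\end{cases} \tag{5.3}
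$$
This function is continuous, and $\sigma\nabla u$ equals $x$ in $D$ and $x+\nabla h$ outside. So $\operatorname{div}(\sigma\nabla u)=N$ weakly in $\omega$, with $u=0$ and $|\nabla u|=1$ on $\partial\omega$.

Conditions (5.1) express $|x|^2$ on each boundary in terms of $h$. We parametrize the ring by interpolating between the two expressions. Let
$$
S:=\mathbb S^{N-1},\qquad M:=\{1\le|y|\le2\},\qquad R_*:=\Big(\frac N{2N+2}\Big)^{1/(N+2)},
$$
and fix $\alpha\in(0,1)$. For $(w,R)$ near $(0,R_*)$ in $C^{2,\alpha}(M)\times\mathbb R$, define
$$
\Phi(t\theta):=\sqrt{(2-t)\Big(R^2+\frac2\kappa w(t\theta)\Big)+(t-1)\big(1-2w(t\theta)\big)}\;\,\theta,
\qquad 1\le t\le2,\ \theta\in S. \tag{5.4}
$$
The radicand is positive and has positive $t$-derivative. So $\Phi$ is a $C^{2,\alpha}$ diffeomorphism from $M$ onto a ring $\overline\omega\setminus D$ bounded by two radial graphs. The function $h:=w\circ\Phi^{-1}$ satisfies (5.1) automatically.

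Since $|x|^2/2-h/\kappa$ is constant on $\partial D$, the vector $x-\nabla h/\kappa$ is normal to $\partial D$. It is nonzero for small $w$. On $\partial\omega$ we have $|x|^2=1-2h$. Therefore $h$ is harmonic and satisfies (5.2) exactly when
$$
F(w,R):=\left(\Delta h,\ \ \Big[\langle x,\nabla h\rangle-\frac{|\nabla h|^2}\kappa\Big]_{\partial D},\ \ \Big[\langle x,\nabla h\rangle-h+\frac{|\nabla h|^2}2\Big]_{\partial\omega}\right)
$$
vanishes. We pull the three components back by $\Phi$, so that $F$ takes values in $C^{0,\alpha}(M)\times C^{1,\alpha}(S)\times C^{1,\alpha}(S)$.

The pullback replaces $x$ by $\Phi$, $h$ by $w$, and $\nabla$ by $J^{-T}\nabla$, where $J$ is the Jacobian matrix of $\Phi$. Thus $F$ is composed of bounded linear maps, products, inverses and the square root of a positive function in Hölder algebras. In particular, $F$ is real analytic. Also $F(0,R)=0$, and $F(w\circ g,R)=F(w,R)\circ g$ for $g\in O(N)$.

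### 5.2. The linearized problem

Let $\mathcal Y_k$ be the space of spherical harmonics of degree $k$, and let $\Pi w$ be the $L^2(S)$-projection of $\theta\mapsto w(2\theta)$ onto $\mathcal Y_2$. Put
$$
G(w,R):=F(w,R)+(0,0,\Pi w),\qquad L_R:=\partial_wG(0,R).
$$
Every term of $F$ is linear or quadratic in $h$. So its derivative at $w=0$ is obtained by freezing $\Phi$ and dropping the quadratic terms. With $h=w\circ(\Phi|_{w=0})^{-1}$, which is defined on $\{R\le|x|\le1\}$, this gives
$$
L_Rw=\big(\Delta h,\ \ R\,h_r|_{r=R},\ \ (h_r-h)|_{r=1}+\Pi w\big).
$$

**Lemma 5.1.** *(i) If $L_Rw=(0,0,Y)$ with $Y\in\mathcal Y_2$, then*
$$
\Pi w=\mu(R)Y,\qquad \mu(R):=\frac{N+2R^{N+2}}{2N(1-R^{N+2})}.
$$
*The function $\mu$ is strictly increasing, and $\mu(R_*)=1$.*

*(ii) $L_{R_*}$ is an isomorphism.*

*Proof.* Suppose that the first two components of $L_Rw$ vanish. Then $h$ is harmonic and $h_r=0$ at $r=R$. By separation of variables, the projection of $h(r\,\cdot)$ onto $\mathcal Y_k$ is $f_k(r)Y_k$, where $Y_k\in\mathcal Y_k$ and
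$$
f_0=1,\qquad f_k(r)=(k+N-2)r^k+kR^{2k+N-2}r^{2-N-k}\quad(k\ge1).
$$
In degree $2$, the third component of $L_Rw$ is $f_2'(1)Y_2$, while $\Pi w=f_2(1)Y_2$. Since $f_2(1)/f_2'(1)=\mu(R)$, this proves (i).

In degree $k\ne2$, the third component is $d_kY_k$, where $d_k=f_k'(1)-f_k(1)$. We have $d_0=-1$ and
$$
d_k=(k-1)(k+N-2)-k(k+N-1)R^{2k+N-2}\qquad(k\ge1).
$$
In particular $d_1<0$. For $R=R_*$ and $k\ge3$ we have $d_k>0$, because
$$
\frac{(k-1)(k+N-2)}{k(k+N-1)}\ge\frac{k-1}{k+1}\ge\frac12>R_*^{N+2}>R_*^{2k+N-2}.
$$
So $L_{R_*}w=0$ forces every $Y_k$ to vanish, and $L_{R_*}$ is injective.

On a smooth bounded domain with outer normal $n$, the Robin operator $h\mapsto(\Delta h,\partial_nh+h)$ is an isomorphism from $C^{2,\alpha}$ onto $C^{0,\alpha}\times C^{1,\alpha}$ [GT, Theorem 6.31]. After its second component is divided by $-R_*$, the operator $L_{R_*}$ differs from the Robin operator of the annulus by boundary terms of order zero, which are compact. Hence $L_{R_*}$ is Fredholm of index zero, and (ii) follows. $\square$

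### 5.3. Proof of Theorem III

Recall that the implicit function theorem for real analytic maps between Banach spaces yields a real analytic implicit function [De, §15]. By Lemma 5.1(ii), there are $\delta>0$ and a small $O(N)$-invariant ball about $0$ in $C^{2,\alpha}(M)$ with the following property. For $Y\in\mathcal Y_2$ with $\|Y\|_{L^2}<\delta$, and for $|R-R_*|\le\delta$, the equation
$$
G(w,R)=(0,0,Y)
$$
has exactly one solution $w=W(Y,R)$ in that ball, and $W$ is analytic. By uniqueness,
$$
W(0,R)=0,\qquad W(Y\circ g,R)=W(Y,R)\circ g\quad\text{for }g\in O(N). \tag{5.5}
$$

*Step 1: a nonzero solution.* For $e\in S$ let $Q_e(\theta):=N\langle e,\theta\rangle^2-1$. The elements of $\mathcal Y_2$ are the trace-free quadratic forms, and those invariant under every orthogonal map fixing $e$ are the multiples of $Q_e$. Fix $e$. By (5.5),
$$
\Pi W(sQ_e,R)=\lambda(s,R)\,Q_e
$$
for a real analytic function $\lambda$ with $\lambda(0,R)=0$. Differentiating $G(W(sQ_e,R),R)=(0,0,sQ_e)$ at $s=0$ and using Lemma 5.1(i), we get $\partial_s\lambda(0,R)=\mu(R)$. So, for every small $s>0$,
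$$
\lambda(s,R_*-\delta)<s<\lambda(s,R_*+\delta).
$$
Fix such an $s$, choose $R$ with $\lambda(s,R)=s$, and put $w:=W(sQ_e,R)$. Then $\Pi w=sQ_e\ne0$ and $F(w,R)=0$. Let $D$, $\omega$ and $u$ be given by (5.4) and (5.3).

*Step 2: $\partial D$ and $\partial\omega$ are analytic.* Given $\theta\in S$, apply (5.5) to an orthogonal map that exchanges $e$ and $\theta$. This gives
$$
w(t\theta)=W(sQ_\theta,R)(te).
$$
The right side is analytic in $\theta$, because $\theta\mapsto Q_\theta$ is polynomial, $W$ is analytic, and evaluation at $te$ is a bounded linear functional. Taking $t=1$ and $t=2$ in (5.4), we see that both boundaries are analytic radial graphs.

*Step 3: the domain $\Omega$.* As in [CP1], we add a collar to $\omega$. Since $w$ is small, $u_r>0$ on $\partial\omega$, so $u_\nu=1$ there. As $\partial\omega$ is analytic, the classical Cauchy–Kovalevskaya theorem provides an analytic function $\tilde u$ in a neighborhood of it with
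$$
\Delta\tilde u=N,\qquad \tilde u=0\ \text{ and }\ \tilde u_\nu=1\ \text{ on }\partial\omega .
$$
In a thin collar $\tilde u_r>0$. So for small $\varepsilon>0$ the level $\{\tilde u=\varepsilon\}$ in this collar is an analytic radial graph, which bounds a domain $\Omega\supset\supset\omega$.

Extend $u$ by $\tilde u$ to $\overline\Omega\setminus\overline\omega$. The Cauchy data match on $\partial\omega$, so $u-\varepsilon$ solves (1.1). The surface $\partial\omega$ and all small spheres about the origin are overdetermined level sets. Thus $(D,\Omega)$ has an overdetermination of type $(a,1)$ for every $a$.

Suppose that $D$ and $\Omega$ were balls with a common center $x_0$. Then $\sigma\nabla u=x-x_0$ in $\Omega$, and (5.3) would force $x_0=0$. The level set $\partial\omega$ would be a sphere about the origin, and $w(2\,\cdot)$ would be constant by (5.4). This contradicts $\Pi w\neq0$. $\square$

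## 6. Counterexamples of type $(1,0)$

*Proof of Theorem IV.* We may take $D=B_1$. Choose $z$ with $0<|z|<1/(1+|\kappa|)$, and let $U_z$ be as in (4.1). For $r\ge1$ and $|\theta|=1$,
$$
\partial_rU_z(r\theta)=r-\Big(1+\kappa\,\frac{N-1}N\big(1-r^{-N}\big)\Big)\langle z,\theta\rangle\ \ge\ r-(1+|\kappa|)|z|>0 .
$$
Also $U_z\to\infty$ at infinity. So for any $\gamma>\max_{\overline D}U_z$, the set
$$
\Omega:=\{U_z<\gamma\}
$$
is a bounded domain containing $\overline D$, and its boundary is an analytic radial graph.

The solution of (1.1) is $u=U_z-\gamma$. Every small sphere about $z\in D$ is an overdetermined level set, so $(D,\Omega)$ has an overdetermination of type $(a,0)$ for every $a$. If $\Omega$ were a ball centered at the origin, $u$ would be radial. This is impossible, since $\nabla u(0)=-z/\sigma_c\ne0$. $\square$

## References

[ABBM] V. Agostiniani, C. Bernardini, S. Borghini, L. Mazzieri, *On the Serrin problem for ring-shaped domains: the $n$-dimensional case*, arXiv:2505.04458.

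[ABM] V. Agostiniani, S. Borghini, L. Mazzieri, *On the Serrin problem for ring-shaped domains*, arXiv:2109.11255.

[An] S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91–107.

[Bo] S. Borghini, *Symmetry results for Serrin-type problems in doubly connected domains*, arXiv:2110.14024.

[CP1] L. Cavallina, G. Poggesi, *Face 2-phase: how much overdetermination is enough to get symmetry in two-phase problems*, arXiv:2312.11088.

[CP2] L. Cavallina, G. Poggesi, *Elliptic and parabolic overdetermined problems in multi-phase settings*, arXiv:2504.18808.

[De] K. Deimling, *Nonlinear Functional Analysis*, Springer, 1985.

[DPV] S. Dipierro, G. Poggesi, E. Valdinoci, *A Serrin-type problem with partial knowledge of the domain*, Nonlinear Anal. 208 (2021), 112330.

[EFRS] A. Enciso, A. J. Fernández, D. Ruiz, P. Sicbaldi, *A Schiffer-type problem for annuli with applications to stationary planar Euler flows*, arXiv:2309.07977.

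[EP] J. Escher, G. Prokert, *Analyticity of solutions to nonlinear parabolic equations on manifolds and an application to Stokes flow*, J. Math. Fluid Mech. 8 (2006), 1–35.

[FMW] M. M. Fall, I. A. Minlend, T. Weth, *The Schiffer problem on the cylinder and on the 2-sphere*, arXiv:2303.17036.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[HK] E. Heintze, H. Karcher, *A general comparison theorem with applications to volume estimates for submanifolds*, Ann. Sci. École Norm. Sup. 11 (1978), 451–470.

[KS] N. Kamburov, L. Sciaraffia, *Nontrivial solutions to Serrin's problem in annular domains*, Ann. Inst. H. Poincaré C Anal. Non Linéaire 38 (2021), 1–22.

[MR] S. Montiel, A. Ros, *Compact hypersurfaces: the Alexandrov theorem for higher order mean curvatures*, in Differential Geometry, Pitman Monogr. Surveys Pure Appl. Math. 52 (1991), 279–296.

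[Re] W. Reichel, *Radial symmetry by moving planes for semilinear elliptic BVPs on annuli and other non-convex domains*, in Elliptic and Parabolic Problems, Pitman Res. Notes Math. Ser. 325 (1995), 164–182.

[Sa] S. Sakaguchi, *Two-phase heat conductors with a stationary isothermic surface and their related elliptic overdetermined problems*, RIMS Kôkyûroku Bessatsu B80 (2020), 113–132.

[Se] J. Serrin, *A symmetry problem in potential theory*, Arch. Ration. Mech. Anal. 43 (1971), 304–318.

[Si] B. Sirakov, *Symmetry for exterior elliptic problems and two conjectures in potential theory*, Ann. Inst. H. Poincaré C Anal. Non Linéaire 18 (2001), 135–156.

[We] H. F. Weinberger, *Remark on the preceding paper of Serrin*, Arch. Ration. Mech. Anal. 43 (1971), 319–320.
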